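\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}
\usepackage[colorlinks=false]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\kk}{\Bbbk}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Distributivity for varieties of Novikov algebras]{A short proof of the
distributivity theorem\\ for varieties of Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Dotsenko and Zhakhayev that
characterizes, by two identities of degree three, the varieties of Novikov
algebras whose subvarieties form a distributive lattice. The proof rests on
rewriting a single monomial of degree four.
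\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic zero, and write $(x,y,z)=(xy)z-x(yz)$.
A \emph{Novikov algebra} is a $\kk$-algebra that is right-symmetric and
left-commutative:
\begin{gather}
(x,y,z)=(x,z,y),\label{eq:RS}\\
x(yz)=y(xz).\label{eq:LC}
\end{gather}
These algebras originate in the work of Gelfand and Dorfman \cite{GD} and of
Balinskii and Novikov \cite{BN} on Hamiltonian structures.

Bokut asked which varieties of algebras have a distributive lattice of
subvarieties \cite[Question~1.179]{Dniester}. Among the classical answers are
those of Anan'in and Kemer \cite{AK} in the associative case and of Martirosyan
\cite{Mar} in the alternative case. More recently, Drensky and Zhakhayev
\cite{DrZ} treated bicommutative algebras, and Mashurov \cite{Mas} studied
transposed Poisson algebras. For Novikov algebras, the question was answered by
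Dotsenko and Zhakhayev \cite{DZ}. Our purpose is to give a new proof of their
main theorem.

\begin{itheorem}[{\cite{DZ}; Th.~\ref{th:main} below}]
The subvarieties of a variety $\frakM$ of Novikov algebras form a distributive
lattice if and only if there are points $(\alpha:\beta)$ and $(\gamma:\delta)$
of $\PP^1(\kk)$ such that $\frakM$ satisfies
\begin{gather}
\alpha\,a^2a+\beta\,aa^2=0,\label{eq:P}\\
\gamma\bigl((a,a,b)-(b,a,a)\bigr)+\delta\bigl(a(ab)-ba^2\bigr)=0.\label{eq:Q}
\end{gather}
\end{itheorem}

The substance of the theorem is that \eqref{eq:P} and \eqref{eq:Q} force all
multilinear components of the free algebra of $\frakM$ to be multiplicity free.
The proof in \cite{DZ}, the only earlier one we know of, first computes these
components for each of the two identities separately. It uses the realization of
free Novikov algebras by differential polynomials \cite{DL}, a series of linear
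systems with parameters, and several inductions on orders of derivatives.

We impose both identities at once and look only for an upper bound. Let $J$ be
the ideal spanned by the products $u(vw)$. In degree $n$, the multilinear
component of the quotient by $J$ is spanned by $n$ left-normed monomials. After
rewriting the monomial $a((bc)d)$, we find that the multilinear component of $J$
is spanned by $n$ right-normed monomials. For $n\ge4$, Identity \eqref{eq:P}
kills the first of these components if $\alpha\ne0$, and the second if
$\alpha=0$. What remains is a quotient of the permutation module $\kk^n$, which
is multiplicity free. The argument works directly with
\eqref{eq:RS}--\eqref{eq:Q} and needs no basis or realization of the free
Novikov algebra.

The reduction to multiplicities and the analysis of degree three follow
\cite{DZ}, where our two families of monomials also appear, in differential
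form, for special values of the parameters. The new part is the argument of
Sections \ref{sec:four} and \ref{sec:higher}. We do not reprove the further
results of \cite{DZ}, namely the exact decompositions of the components and the
classification of Koszul quotients of the Novikov operad.

Section \ref{sec:recollections} collects the standard facts that we need, and
Section \ref{sec:proof} contains the proof of the theorem.

\section{Recollections}\label{sec:recollections}

For a variety $\frakM$ of algebras with one binary operation, let $F$ be its
free (nonunital) algebra on the \emph{letters} $a_1,a_2,\ldots$, and let
$\calO(n)\subset F$ be the $S_n$-module of elements multilinear in
$a_1,\ldots,a_n$. Subvarieties of $\frakM$ correspond, with inclusions reversed,
to T-ideals of $F$, that is, ideals stable under all endomorphisms. In
characteristic zero every identity is equivalent to the linearizations of its
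multihomogeneous components. Thus a T-ideal $I$ is multihomogeneous, and is
determined by the modules $I(n)=I\cap\calO(n)$.

All $S_n$-modules over $\kk$ are completely reducible, and the irreducible
modules $V_\pi$ have only scalar endomorphisms. A module is \emph{multiplicity
free} if no $V_\pi$ occurs in it twice. The next criterion is classical (see
\cite{Art} and \cite[Prop.~2.3]{DZ}); we include its proof for completeness.

\begin{proposition}\label{prop:criterion}
The subvarieties of $\frakM$ form a distributive lattice if and only if all the
modules $\calO(n)$ are multiplicity free.
\end{proposition}

\begin{proof}
The maps $I\mapsto I(n)$ preserve sums and intersections, and together they
separate T-ideals. Every submodule $W\subset\calO(n)$ has the form $I(n)$: take
the T-ideal generated by $W$, and note that multiplications and substitutions of
products raise the degree. Hence the lattice of T-ideals is distributive exactly
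when the lattice of submodules of each $\calO(n)$ is. The submodules of a
multiplicity free module form a Boolean lattice. Any other module contains some
$V_\pi\oplus V_\pi$, where the two summands and the diagonal violate
distributivity.
\end{proof}

The same proof shows that $\calO(3)$ is multiplicity free if and only if the
subvarieties defined inside $\frakM$ by homogeneous identities of degree three
form a distributive lattice under inclusion.

\begin{lemma}\label{lm:perm}
Let $n\ge2$, and let $W$ be an $S_n$-module spanned by vectors $v_1,\ldots,v_n$
with $\sigma v_i=v_{\sigma(i)}$ for all $\sigma\in S_n$. Then $W$ is
multiplicity free. If moreover $n\ge4$ and $v_1+v_2+v_3=0$, then $W=0$.
\end{lemma}

\begin{proof}
The module $W$ is a quotient of $\kk^n\cong V_n\oplus V_{n-1,1}$, which proves
the first claim. For the second, the transposition $(3\,4)$ gives
$v_1+v_2+v_4=0$, so $v_3=v_4$. By symmetry all the $v_i$ are equal, and so
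$3v_i=0$.
\end{proof}

\section{Normed monomials and distributivity}\label{sec:proof}

From now on, $\frakM$ is a variety of Novikov algebras. By \eqref{eq:LC}, all
letters but the last one can be permuted freely in a \emph{right-normed}
monomial
\[
a_{i_1}(a_{i_2}(\cdots(a_{i_{n-1}}a_{i_n})\cdots)).
\]
We write $r_i$ for the right-normed monomial of $\calO(n)$ whose last letter is
$a_i$; the degree $n$ will be clear from the context.

\subsection{The identities of degree three}\label{sec:three}

For $\{i,j,k\}=\{1,2,3\}$, put $s_i=(a_i,a_j,a_k)$; this is well defined by
\eqref{eq:RS}. Since
\begin{equation}\label{eq:span}
(a_ia_j)a_k=s_i+r_k,
\end{equation}
the elements $s_i$ and $r_i$ span $\calO(3)$. Up to nonzero factors, the
linearizations of \eqref{eq:P} and \eqref{eq:Q} are
\begin{gather}
\alpha(s_1+s_2+s_3)+(\alpha+\beta)(r_1+r_2+r_3)=0,\label{eq:Plin}\\
\gamma(s_1+s_2-2s_3)-\delta(r_1+r_2-2r_3)=0.\notag
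\end{gather}
The vector $(1,1,-2)$ generates the submodule $V_{2,1}\subset\kk^3$ of vectors
with zero sum, so the second relation is equivalent to
\begin{equation}\label{eq:Qlin}
\gamma(s_i-s_j)=\delta(r_i-r_j)\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lm:three}
The module $\calO(3)$ is multiplicity free if and only if $\frakM$ satisfies
\eqref{eq:P} and \eqref{eq:Q} for some
$(\alpha:\beta),(\gamma:\delta)\in\PP^1(\kk)$.
\end{lemma}

\begin{proof}
The triples $(s_i)$ and $(r_i)$ define a surjection from
$\kk^3\oplus\kk^3\cong V_3^2\oplus V_{2,1}^2$ onto $\calO(3)$. Its image is
multiplicity free exactly when its kernel contains a copy of $V_3$ and a copy of
$V_{2,1}$. The copies of $V_\pi$ in $V_\pi^2$ are the submodules
$\{(\lambda v,\mu v): v\in V_\pi\}$ with $(\lambda:\mu)\in\PP^1(\kk)$. For
$\pi=(3)$, write $(\lambda:\mu)=(\alpha:\alpha+\beta)$; this copy lies in the
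kernel exactly when \eqref{eq:Plin} holds. For $\pi=(2,1)$, write
$(\lambda:\mu)=(\gamma:-\delta)$; this copy lies in the kernel exactly when
\eqref{eq:Qlin} holds.
\end{proof}

\subsection{Rewriting one monomial of degree four}\label{sec:four}

\begin{lemma}\label{lm:four}
Suppose that $\frakM$ satisfies \eqref{eq:P} and \eqref{eq:Q}. For distinct
letters $a,b,c,d$, the monomial $a((bc)d)$ lies in the span $R$ of the
multilinear right-normed monomials in $a,b,c,d$.
\end{lemma}

\begin{proof}
\emph{Suppose that $\alpha\gamma\ne0$.} Modulo the span of $r_1,r_2,r_3$,
Equations \eqref{eq:Plin} and \eqref{eq:Qlin} say that the $s_i$ have zero sum
and are all equal, so they vanish. By \eqref{eq:span}, already $(bc)d$ is a
combination of right-normed monomials, and we multiply it by $a$ on the left.

\emph{Suppose that $\gamma=0$.} Then \eqref{eq:Qlin} is the identity
$x(yz)=x(zy)$, so $a((bc)d)=a(d(bc))\in R$.

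\emph{Suppose that $\alpha=0$.} Then \eqref{eq:Plin} is the identity
$x(yz)+y(zx)+z(xy)=0$. We put $x=a$, $y=bc$, $z=d$ and apply \eqref{eq:LC} to
the middle term, which gives
\[
a((bc)d)+d((bc)a)=-d(a(bc))\in R.
\]
On the other hand, \eqref{eq:RS} gives
\[
a((bc)d)-a((bd)c)=a(b(cd))-a(b(dc))\in R.
\]
The space $R$ is stable under permutations of $a,b,c,d$, and we have shown that
the transpositions $(a\,d)$ and $(c\,d)$ multiply the class of $a((bc)d)$ modulo
$R$ by $-1$ and $1$, respectively. Their product has order three and multiplies
this class by $-1$, so the class is zero.
\end{proof}

\subsection{Passing to all degrees}\label{sec:higher}

Let $J\subset F$ be the span of all products $u(vw)$ with $u,v,w\in F$. It is
clearly a left ideal. It is also a right ideal, since for $p=vw$ Identity
\eqref{eq:RS} gives
\[
(up)x=u(px)+(ux)p-u(xp)\in J.
\]
(This is a case of the known fact that a product of ideals of a Novikov algebra
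is an ideal \cite[Lemma~2.2]{BDV}.) As $F$ is multigraded, the module
$J(n)=J\cap\calO(n)$ is spanned by the multilinear monomials of the form
$u(vw)$.

In $F/J$ we have $x(yz)=0$, so only the \emph{left-normed} monomials
$(\cdots(a_{i_1}a_{i_2})\cdots)a_{i_n}$ can be nonzero. Moreover, \eqref{eq:RS}
becomes $(xy)z=(xz)y$, so all letters but the first one can be permuted freely.
Hence $\calO(n)/J(n)$ is spanned by $\ell_1,\ldots,\ell_n$, where $\ell_i$ is
the class of any left-normed monomial of $\calO(n)$ whose first letter is $a_i$.

\begin{lemma}\label{lm:J}
If $\frakM$ satisfies \eqref{eq:P} and \eqref{eq:Q}, then $J(n)$ is spanned by
$r_1,\ldots,r_n$ for all $n\ge3$.
\end{lemma}

\begin{proof}
Clearly $r_i\in J(n)$. We show by induction on $n$ that a multilinear monomial
$u(vw)$ of degree $n$ is a combination of right-normed ones. For $n=3$ it is
itself right-normed. For $n\ge4$, one of $u,v,w$ contains a product $bc$ of two
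letters. Replacing this product by a new letter $z$ gives a monomial of the same
form and of degree $n-1$, which by induction is a combination of multilinear
right-normed monomials. We substitute $z=bc$ back into each of them. If $z$ is
the last letter, the result is right-normed. Otherwise, we first move $z$ to the
penultimate position using \eqref{eq:LC}. Since $n-1\ge3$, the result is then
$a((bc)d)$, for some letters $a$ and $d$, multiplied on the left successively by
the other $n-4$ letters. Lemma~\ref{lm:four} completes the induction.
\end{proof}

\begin{proposition}\label{prop:higher}
If $\frakM$ satisfies \eqref{eq:P} and \eqref{eq:Q}, then $\calO(n)$ is
multiplicity free for all $n\ge4$.
\end{proposition}

\begin{proof}
Lemma \ref{lm:perm} applies to $J(n)$, spanned by the $r_i$, and to
$\calO(n)/J(n)$, spanned by the $\ell_i$. Both modules are therefore
multiplicity free, and it suffices to show that one of them is zero.

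If $\alpha=0$, then \eqref{eq:Plin} reads $r_1+r_2+r_3=0$. Multiplying on the
left successively by $a_4,\ldots,a_n$, we get the same relation in degree $n$.
By Lemma \ref{lm:perm}, $J(n)=0$.

If $\alpha\ne0$, then \eqref{eq:Plin} modulo $J$ reads
$\ell_1+\ell_2+\ell_3=0$. Multiplying on the right successively by
$a_4,\ldots,a_n$, we get the same relation in degree $n$. By
Lemma~\ref{lm:perm}, $\calO(n)/J(n)=0$.
\end{proof}

\subsection{The main theorem}\label{sec:main}

\begin{theorem}\label{th:main}
For a variety $\frakM$ of Novikov algebras over a field of characteristic zero,
the following conditions are equivalent:
\begin{itemize}
\item[(i)] the subvarieties of $\frakM$ form a distributive lattice;
\item[(ii)] $\calO(3)$ is multiplicity free, that is, the subvarieties of
$\frakM$ defined by identities of degree three form a distributive lattice;
\item[(iii)] $\frakM$ satisfies \eqref{eq:P} and \eqref{eq:Q} for some
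$(\alpha:\beta),(\gamma:\delta)\in\PP^1(\kk)$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (i) implies (ii) by Proposition \ref{prop:criterion}, and (ii) is
equivalent to (iii) by Lemma \ref{lm:three}. Assume (iii). The modules
$\calO(1)$ and $\calO(2)$ are quotients of $V_1$ and $V_2\oplus V_{1,1}$, so
they are multiplicity free. So is $\calO(3)$, by Lemma \ref{lm:three}, and so is
$\calO(n)$ for $n\ge4$, by Proposition \ref{prop:higher}.
Proposition~\ref{prop:criterion} now gives (i).
\end{proof}

\end{document}
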